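\documentclass{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cI{{\mathcal I}}
\def\cA{{\mathcal A}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Quantitative large deviations and the spectrum]{Quantitative large deviations and the spectrum\\ of partially homogeneous Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider jump Markov processes on a cone of $\Z^d$ whose rates are discontinuous along finitely many hyperplanes. This class contains the general queueing networks of Dupuis and Ellis. We prove that the logarithm of a transition probability at time $t$ differs from its large deviation approximation by at most $Ct(\log t/t)^{2/(d+1)}$. In every dimension, the rate function, the spectral radius and the essential spectral radius can be computed with accuracy $\eps$ in time polynomial in $1/\eps$. A power of $t$ is unavoidable in the error: return probabilities can have stretched exponential corrections, with the optimal exponent $1/3$ in the plane and with exponents tending to $1$ in high dimension. Whether the essential spectral radius is less than $1$ is undecidable, already for uniformly elliptic walks on $\Z^6$.
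\end{abstract}
\maketitle

\section{Introduction}

For an irreducible Markov chain $(X(t))$ on a countable set $E$, with transition probabilities $p_t(x,y)$, the {\it spectral radius} $r^*$ is given by
\[
\log r^*=\lim_{t\to\infty}\frac1t\log p_t(x,x).
\]
For a finite set $K$ with hitting time $\tau(K)$, let $r^*_K$ be the infimum of those $r>0$ for which $\int_0^\infty r^{-t}\,\P_x(X(t)=y,\,\tau(K)>t)\,dt$ is finite for all $x,y\notin K$. The {\it essential spectral radius} is $r^*_e=\inf_K r^*_K$. The first quantity measures how fast a transient chain escapes. The second governs the return times of a recurrent chain to large finite sets, and Malyshev and Spieksma \cite{MS} related it to the rate of convergence to equilibrium.

Ignatiouk-Robert \cite{IR06} expressed both quantities through the sample path rate function $I_{[0,1]}(\phi)=\int_0^1L(\phi,\dot\phi)\,dt$ of the rescaled processes $X(at)/a$:
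\begin{equation}\label{loops}
\log r^*=-\inf_{\phi(0)=\phi(1)}I_{[0,1]}(\phi),\qquad
\log r^*_e=-\inf_{\substack{\phi(0)=\phi(1)\\ \phi\neq0\text{ on }]0,1[}}I_{[0,1]}(\phi).
\end{equation}
Her aim was to calculate them for stochastic networks. For a general network on $\Z^d_+$ satisfying a communication condition, the large deviation principle is due to Dupuis and Ellis \cite{DE}, with a proof completed in \cite{IR05}. On a face of the orthant, however, $L$ is itself the convex conjugate of the logarithmic spectral radius of an infinite matrix \cite{IR01,IR05}. Relation \eqref{loops} therefore reduces one spectral radius to a family of others, and to a variational problem with a discontinuous integrand.

Explicit answers are known in low dimension \cite{BM,MS} and for special networks \cite{AD,IR06,IRT}. For a general network we know of no error bound in the large deviation principle, and of no procedure that computes $L$, $r^*$ or $r^*_e$ with a prescribed accuracy. The available general results are negative. Gamarnik proved that for random walks in an orthant ergodicity is undecidable \cite{G02}, and that stationary large deviation rates cannot even be approximated \cite{G07}. His walks are almost deterministic and violate the communication condition, so the question remained open in the class for which the large deviation principle is known.

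In this paper we answer it, in every dimension and for a larger class of processes. We prove large deviation estimates with a power saving in the error, and we deduce polynomial time algorithms for all the quantities above.

We also show that neither conclusion can be qualitatively improved in this class. For walks on a half-line \cite{Lalley} and for centered walks killed outside a cone \cite{DW}, $p_t(x,x)$ behaves like $(r^*)^t$ times a power of $t$. We exhibit a walk in the plane for which the correction is $\exp(-t^{1/3+o(1)})$, and walks in higher dimension for which the exponent is arbitrarily close to $1$. Finally, approximation cannot be replaced by exact calculation, because the inequality $r^*_e<1$ is undecidable.

\section{The main results}

Let $d\geq2$ and let $(\ell_j)_{j\in J}$ be a finite family of non-zero linear forms on $\R^d$ with integer coefficients. For some $J_0\subset J$, let $\cE=\{x:\ell_j(x)\geq0,\ j\in J_0\}$. We assume that this cone has non-empty interior, and we consider a continuous time Markov chain on $E=\cE\cap\Z^d$ with jump rates $q(x,y)$. We put $q(x,y)=0$ for $y\notin E$.

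\medskip\noindent
{\bf Assumption (A).} {\em There is an integer $R\geq1$ such that:
\begin{itemize}
\item[$(a_0)$] $q(x,y)\leq R$, and $q(x,y)=0$ when $|x-y|>R$;
\item[$(a_1)$] $q(x,x+u)$ depends only on $u$ and on $\max(-R,\min(R,\ell_j(x)))$, $j\in J$;
\item[$(a_2)$] any $y\in E$ can be reached from any $x\in E$ by at most $R|x-y|$ jumps, each of rate at least $1/R$.
\end{itemize}}
\medskip

With the coordinate forms and $\cE=\R^d_+$, this covers the class of networks of \cite{IR05}; $(a_2)$ is the communication condition. Forms such as $x_i-x_j$ allow policies that compare queue lengths. The {\it rank} of the process is the codimension of $V=\bigcap_j\ker\ell_j$, and is at most $d$. For $x\in\cE$, let $[x]$ be a nearest point of $E$; the distance $|[x]-x|$ is bounded. We write $\omega(t)=(\log t)/t$ for $t\geq3$.

\begin{theorem}\label{th1}
Suppose that (A) holds and that the rank is at most $\nu$, where $\nu\geq1$. Then the limit
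\[
I(t,x,y)=-\lim_{a\to\infty}\frac1a\log p_{at}([ax],[ay])
\]
exists for all $t>0$ and $x,y\in\cE$. For every $M\geq1$ there is $C$ such that
\begin{equation}\label{main}
\bigl|\log p_t(x,y)+I(t,x,y)\bigr|\leq C\,t\,\omega(t)^{2/(\nu+1)}
\end{equation}
for all $t\geq3$ and all $x,y\in E$ with $|x-y|\leq Mt$. In particular,
\[
(r^*)^t\exp\Bigl(-Ct^{\frac{\nu-1}{\nu+1}}(\log t)^{\frac2{\nu+1}}\Bigr)\leq p_t(0,0)\leq(r^*)^t .
\]
\end{theorem}

In the setting of \cite{IR05,IR06}, the contraction principle shows that $I(t,x,y)$ is the infimum of $I_{[0,t]}$ over the paths from $x$ to $y$. Our proof does not use the large deviation principle.

The essential spectral radius is approximated by an eigenvalue of a finite matrix. Let $B_n=\{x\in E:n\leq|x|\leq n^3\}$, and let $\lambda_n$ be the largest real eigenvalue of the generator of the process killed outside $B_n$.

\begin{theorem}\label{th2}
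Under (A) there is $C$ such that $|\log r^*_e-\lambda_n|\leq C\omega(n)^{2/d}$ for all $n\geq C$.
\end{theorem}

The constants in both theorems can be computed from $d$, $R$, $M$ and the forms. This gives the next two statements. The local rate function $L(z,v)$ is recalled in Section~\ref{sec4}.

\begin{cor}\label{cor1}
There is an algorithm which, given the forms, $J_0$, $R$, rational rates satisfying (A) and $\eps\in\,]0,1[$, computes $\log r^*$, $\log r^*_e$, and the values of $I$ and $L$ at given rational arguments, with error at most $\eps$. It uses at most $C\eps^{-O(d^2)}$ bit operations, where $C$ does not depend on $\eps$.
\end{cor}

\begin{cor}\label{cor2}
In the setting of Theorem~\ref{th1}, suppose that there is a stationary distribution $\pi$ with $\sum_x|p_t(0,x)-\pi(x)|\leq C_0e^{-t/C_0}$. Then for $|x|\geq3$,
\[
\Bigl|\log\pi(x)+\inf_{t>0}I(t,0,x)\Bigr|\leq C|x|\,\omega(|x|)^{2/(\nu+1)}.
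\]
Given $C_0$, the infimum can be computed as in Corollary~\ref{cor1}.
\end{cor}

The obstruction found in \cite{G07} thus disappears under the communication condition. The last two theorems show the limits of these results.

\begin{theorem}\label{th3}
1) There is a process on $\Z^2$ satisfying (A), with rates depending only on the signs of the coordinates, for which $p_t(0,0)\leq C(r^*)^t\exp(-ct^{1/3})$.

2) For every $j\geq1$ there is a process of rank $2j$ on $\Z^{2j+1}$ satisfying (A) for which $p_t(0,0)\leq C(r^*)^t\exp(-ct^{j/(j+2)})$.
\end{theorem}

\begin{theorem}\label{th4}
No algorithm decides whether $r^*_e<1$ for the processes on $\Z^6$ which satisfy (A) and jump exactly to the twelve nearest neighbours, with positive integer rates.
\end{theorem}

The best power of $t$ in \eqref{main} is therefore $1/3$ for $\nu=2$. In general it lies between $1-4/(\nu+3)$ and $1-2/(\nu+1)$, and we do not know its exact value for $\nu\geq3$. Our examples have discontinuities inside the state space. We do not know whether \eqref{main} can be improved when all discontinuities lie on the boundary of an orthant.

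The cluster expansion of \cite{IR06} takes the large deviation principle as an input, and so gives no rate. We argue instead by induction on the rank. The difficulty is that a trajectory may wind around $V$ very many times, and every turn produces an error. The main steps are the following.

\smallskip\noindent
{\it 1. A distance in space-time.} We replace $-\log p_t(x,y)$ by a function $F$ which satisfies the triangle inequality, is comparable to the Euclidean distance, and has a scaling limit $D$.

\smallskip\noindent
{\it 2. Few turns.} Away from $V$ the process locally has smaller rank. On a trajectory of length $n$ making $k$ turns, the induction hypothesis compares $F$ with $D$ up to an error $n(k\omega(n))^{2/\nu}$.

\smallskip\noindent
{\it 3. Many turns.} We replace a curve making $k$ turns by two spirals, one going down to $V$ and one coming back. The first order variations of their costs cancel, so the extra cost is only $n/k^2$. This is the central step, and it is analogous to the IMS localization formula \cite{CFKS}. Balancing the two errors gives the exponent in \eqref{main}.

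\smallskip\noindent
{\it 4. Motion along $V$.} Once trajectories have been forced to return to $V$, we apply the convex hull argument of Alexander \cite{Alex}. In rank one we use instead the cutting argument of Burago \cite{Burago}. Both were used for periodic media in \cite{Coop,TY}.

\smallskip
Sections~\ref{sec3} and \ref{sec4} introduce $F$ and $D$. Theorem~\ref{th1} is proved in Section~\ref{sec5}, and Theorem~\ref{th2} and the corollaries in Section~\ref{sec6}. Section~\ref{sec7} contains the examples proving Theorems~\ref{th3} and \ref{th4}.

\section{Some general properties}\label{sec3}

In Sections~\ref{sec3}--\ref{sec6}, $c$ and $C$ are positive constants depending only on $d$, $R$, $M$ and the forms.

\subsection{Local processes and elementary bounds}
For $z\in\cE$, let $J(z)=\{j:\ell_j(z)=0\}$, and choose $z'\in E$ at which all the forms have the same signs as at $z$. The {\it local process} at $z$ has the cone $\{x:\ell_j(x)\geq0,\ j\in J_0\cap J(z)\}$ and the rates $q_z(x,y)=q(x+mz',y+mz')$, for $m$ large. It satisfies (A) with the forms $(\ell_j)_{j\in J(z)}$ and the same $R$. Its rates coincide with $q$ wherever ${\rm sgn}(\ell_j(z))\,\ell_j\geq R$ for all $j\notin J(z)$. There are finitely many local processes. For $z\notin V$ the rank is strictly smaller than that of $X$.

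We realize $X$ as a discrete chain driven by a Poisson clock of rate $\Lambda\leq C$. Then
\begin{equation}\label{clock}
\begin{gathered}
p_{s+u}(x,y)\geq e^{-\Lambda u}p_s(x,y),\\
\P(\text{the clock rings at least $m$ times in }[0,s])\leq e^{s-cm}.
\end{gathered}
\end{equation}
By $(a_2)$, $p_t(x,y)\geq e^{-\Lambda t}(t/R)^m/m!$ for some $m\leq R|x-y|$. Hence, for every $M'$,
\begin{equation}\label{comm}
p_t(x,y)\geq e^{-C(M')t}\quad\text{when }|x-y|\leq M't .
\end{equation}

\begin{lemma}\label{lemA}
There is a constant $A\geq1$ such that $p_s(x,y)\leq e^{A(s-t)}p_t(x,y)$ whenever $s\geq t>0$ and $|x-y|\leq2Mt$.
\end{lemma}
\begin{proof}
For $s\geq et$ this follows from \eqref{comm}. The function $e^{\Lambda s}p_s(x,y)$ is a power series in $s$ with non-negative coefficients, so its logarithm is convex in $\log s$. By \eqref{comm} this logarithm increases by at most $Ct$ between $t$ and $et$. Between $t$ and $s\leq et$ it therefore increases by at most $Ct\log(s/t)\leq C(s-t)$.
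\end{proof}

\subsection{The cost function}
Let $\cS=\R\times\cE$. For $\xi=(t,x)$ and $\eta=(t+\tau,y)$ in $\cS$, we write $\xi\preceq\eta$ if $\tau\geq0$. For any $\tau\in\R$ we define
\begin{equation}\label{defF}
F(\xi,\eta)=\min_{s\geq\max(\tau,0)}\bigl\{s+A(s-\tau)-\log p_s([x],[y])\bigr\}.
\end{equation}
A minimizer is called an {\it optimal time}. Let $F_z$ be the same function for the local process at $z$, with the same $A$. By Lemma~\ref{lemA},
\begin{equation}\label{Fp}
F(\xi,\eta)=\tau-\log p_\tau(x,y)\quad\text{if }x,y\in E\text{ and }|x-y|\leq2M\tau.
\end{equation}
The other properties of $F$ proved below use only $A\geq1$, so they also hold for every $F_z$. The Markov property, \eqref{clock} and \eqref{comm} give
\begin{equation}\label{metric}
\begin{gathered}
F(\xi,\eta)\leq F(\xi,\zeta)+F(\zeta,\eta),\\
\max(0,\,c|\xi-\eta|-C)\leq F(\xi,\eta)\leq C|\xi-\eta|+C.
\end{gathered}
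\end{equation}
In particular, moving $\xi$ and $\eta$ by at most $l$ changes $F$ by at most $Cl+C$.

\begin{lemma}\label{local}
There is a constant $C_1$ with the following property. Let $h\geq1$, $|\xi-\eta|\leq h$, and let $s$ be an optimal time. Then the trajectories leaving the ball $B(x,C_1h)$ contribute at most one half of $p_s([x],[y])$. If $X$ coincides in this ball with the local process at $z$, then $|F(\xi,\eta)-F_z(\xi,\eta)|\leq C$.
\end{lemma}
\begin{proof}
By \eqref{metric}, $p_s([x],[y])\geq e^{s-Ch}$. By \eqref{clock}, the probability of leaving the ball before time $s$ is at most $e^{s-cC_1h+C}$. This proves the first assertion. Applying it to both processes gives the second.
\end{proof}

\begin{lemma}\label{cut}
Let $\xi\preceq\eta$ and $|\xi-\eta|>2h$, where $h$ exceeds a constant $h_0$. There is $\zeta$ with $\xi\preceq\zeta\preceq\eta$, $h\leq|\zeta-\xi|\leq2h$ and
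\[
F(\xi,\zeta)+F(\zeta,\eta)\leq F(\xi,\eta)+C\log h .
\]
The same holds with the condition $h\leq|\zeta-\eta|\leq2h$ instead.
\end{lemma}
\begin{proof}
Take $t=0$ and let $s$ be optimal. When $X(0)=[x]$ and $X(s)=[y]$, the path $(u\wedge\tau,X(u))$ comes within distance $R$ of the sphere of centre $\xi$ and radius $3h/2$, at a first time $T\leq s$. The strong Markov property and \eqref{clock} give
\[
p_s([x],[y])\leq e^{2\Lambda}\sum_{m,z}p_{m+1}([x],z)\,p_{s-m}(z,[y]),
\]
where $(m,z)$ runs over the values of $(\lfloor T\rfloor,X(T))$. Put $\zeta=(m\wedge\tau,z)$. The times $m+1$ and $s-m$ are admissible in \eqref{defF} for $(\xi,\zeta)$ and $(\zeta,\eta)$. Consequently
\[
e^{-F(\xi,\eta)}\leq C\sum_{m,z}\exp\bigl(-\max\{F(\xi,\zeta),m\}-\max\{F(\zeta,\eta),s-m\}\bigr).
\]
Let $F^*$ be the least value of $F(\xi,\zeta)+F(\zeta,\eta)$ occurring here. Since $F(\xi,\zeta)\leq Ch$, each term is at most $e^{-F^*}\min(1,e^{Ch-m})$. There are at most $Ch^d$ values of $z$, so the sum is at most $Ch^{d+1}e^{-F^*}$. For the second assertion, use the sphere of centre $\eta$ and exchange the roles of $m$ and $s-m$.
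\end{proof}

We fix $h_0\geq3$ so large that the piece which is cut off has cost at least $c$ times its length, and at least twice the error $C\log h$. In any succession of cuts, the total length of the pieces is then at most $C|\xi-\eta|$.

\section{The limit cost}\label{sec4}

\subsection{Variational representation}
Let $V_z=\bigcap_{j\in J(z)}\ker\ell_j$ and $W_z=\R\times V_z$. The local process at $z$ is invariant under the lattice $V_z\cap\Z^d$, which spans $V_z$. Hence
\[
G_z(w)=\sup_{\xi\in W_z}F_z(\xi,\xi+w),\qquad w\in W_z,
\]
is subadditive and differs by at most $C$ from each term of the supremum. The limit $N_z(w)=\lim_{a\to\infty}G_z(aw)/a$ exists and is sublinear. It satisfies $N_z\leq G_z$ and $c|w|\leq N_z(w)\leq C|w|$. For $\xi=(t,z)$ we also write $N_\xi$ and $W_\xi$. For $z=0$ we omit the subscript, so that $W=\R\times V$. Let $W^+=\R_+\times V$.

By a {\it curve} we mean a Lipschitz path $\phi$ in $\cS$ with non-decreasing time coordinate. The derivative of $\ell_j(\phi)$ vanishes almost everywhere on its zero set, so $\dot\phi\in W_\phi$ almost everywhere. We put
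\[
\cI(\phi)=\int N_{\phi(u)}(\dot\phi(u))\,du .
\]

\begin{prop}\label{limit}
For $\xi\preceq\eta$, the limit $D(\xi,\eta)=\lim_{a\to\infty}F(a\xi,a\eta)/a$ exists and is the minimum of $\cI$ over the curves from $\xi$ to $\eta$.
\end{prop}
\begin{proof}
By \eqref{metric}, every sequence $a\to\infty$ has a subsequence along which the limit $D$ exists, locally uniformly on $\cS^2$. It satisfies the triangle inequality and $c|\xi-\eta|\leq D(\xi,\eta)\leq C|\xi-\eta|$. By Lemma~\ref{local}, $D(\xi,\xi+w)=N_\xi(w)$ for small $w\in W_\xi$. Thus, for every curve and almost every $u$,
\[
\lim_{\delta\downarrow0}D(\phi(u),\phi(u+\delta))/\delta=N_{\phi(u)}(\dot\phi(u)).
\]
Differentiating $u\mapsto D(\xi,\phi(u))$, we get $D(\xi,\eta)\leq\cI(\phi)$ for every curve from $\xi$ to $\eta$.

In the limit, Lemma~\ref{cut} holds for $D$ with every $h>0$ and without error. Iterating it and letting $h\to0$, we obtain by the Arzel\`a--Ascoli theorem a curve from $\xi$ to $\eta$ with $D(\phi(u),\phi(u'))=u'-u$ for $u\leq u'$. For this curve $\cI(\phi)=D(\xi,\eta)$. The limit therefore does not depend on the subsequence.
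\end{proof}

Minimizing curves are called {\it geodesics}. Their length is at most $C|\xi-\eta|$. For $\xi\preceq\eta$ in $W$ we have
\begin{equation}\label{onW}
D(\xi,\eta)=N(\eta-\xi)\leq F(\xi,\eta)+C.
\end{equation}

\subsection{Regularity of the local rate function}
Let $p^z_s$ be the transition function of the local process. For $v\in V_z$, the {\it local rate function} is
\[
L(z,v)=-\lim_{s\to\infty}\frac1s\log p^z_s(0,[sv]).
\]
By supermultiplicativity, it exists and is convex in $v$, and $p^z_s(0,x)\leq e^{-sL(z,x/s)}$ for $x\in V_z\cap\Z^d$. It is locally bounded by \eqref{comm}, and the tail of the Poisson law gives $L(z,v)\geq c|v|\log(1+|v|)-C$. It follows that for non-zero $(t,v)\in W_z$ with $t\geq0$,
\begin{equation}\label{NL}
N_z(t,v)=\min_{s\geq t,\ s>0}\bigl\{s+A(s-t)+sL(z,v/s)\bigr\}.
\end{equation}

\begin{lemma}\label{smooth}
Let $w=(t,v)\in W_z$ be non-zero, with $t\geq0$. There is a linear form $g$ such that
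\[
N_z(w+u)\leq N_z(w)+g(u)+C|u|^2/|w|\quad\text{for all }u\in\{0\}\times V_z .
\]
\end{lemma}
\begin{proof}
We may assume $|w|=1$. The minimizer in \eqref{NL} then satisfies $c\leq s\leq C$, because $L$ is superlinear. It suffices to show that $L(z,\cdot)$ has a Lipschitz gradient on bounded sets. Indeed, keeping the same $s$ then gives the assertion for $|u|\leq1$ with $|g|\leq C$, and for $|u|\geq1$ it follows because $N_z$ is Lipschitz. By duality, we must show that the convex conjugate
\[
H(\alpha)=\lim_{m\to\infty}\frac1m\log\sum_{x\in V_z\cap\Z^d}p^z_m(0,x)e^{\alpha\cdot x},\qquad\alpha\in V_z,
\]
is strongly convex on bounded sets.

Let $U$ consist of $0$ and a basis of the lattice $V_z\cap\Z^d$. By \eqref{comm}, there is a constant $\delta>0$ with $p^z_1(x,x+u)\geq2\delta$ for all $x$ and all $u\in U$. Write $p_1^z=\Pi+P$, where $\Pi(x,y)=\delta\1_U(y-x)$. The kernel $P$ is non-negative, commutes with $\Pi$, and has $P(0,0)>0$. Define $H_1$ as $H$, with $P^m$ in place of $p^z_m$. This limit exists by supermultiplicativity and is convex. The binomial formula gives
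\[
e^{H(\alpha)}=\delta\sum_{u\in U}e^{\alpha\cdot u}+e^{H_1(\alpha)}.
\]
Bounding $H_1$ from below by a tangent at $\alpha$, we get $H(\alpha+\beta)-H(\alpha)\geq\log\E e^{\beta\cdot Y}$. For bounded $\alpha$, the random vector $Y$ takes each value $u\in U$ with probability at least $c$. If $Y'$ is an independent copy and $|\beta|\leq1$, then
\[
H(\alpha+\beta)+H(\alpha-\beta)-2H(\alpha)\geq\log\E\cosh\bigl(\beta\cdot(Y-Y')\bigr)\geq c|\beta|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec5}

By \eqref{Fp} and Proposition~\ref{limit}, $I(t,x,y)$ exists and equals $D((0,x),(t,y))-t$ when $|x-y|\leq Mt$. Moreover, $I(t,0,0)=-t\log r^*$, and $p_t(0,0)\leq(r^*)^t$ by supermultiplicativity. Theorem~\ref{th1} is thus a consequence of the next statement.

\begin{prop}\label{key}
Let the rank be at most $\nu$, where $\nu\geq1$. For $r\geq3$ and $\xi\preceq\eta$ with $|\xi-\eta|\leq r$,
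\[
|F(\xi,\eta)-D(\xi,\eta)|\leq Cr\,\omega(r)^{2/(\nu+1)}.
\]
\end{prop}

\subsection{Rank one}
Adding a form if necessary, we assume that $V=\ker\ell$ is a hyperplane. On each side of $V$ contained in $\cE$, at distance more than a constant $C_2$ from $V$, the process is a homogeneous walk. Let $F_\pm$, $N_\pm$ and $L_\pm$ denote the corresponding functions.

\begin{lemma}\label{half}
If $\xi\preceq\eta$ lie on the same closed side of $W$ and $|\xi-\eta|\leq r$, then
\[
D(\xi,\eta)\leq N_\pm(\eta-\xi),\qquad F(\xi,\eta)\leq N_\pm(\eta-\xi)+C\log r .
\]
\end{lemma}
\begin{proof}
The first inequality follows from the second by scaling. Let $\eta-\xi=(t,v)\neq0$, and let $s\leq Cr$ be the minimizer in \eqref{NL}. If $q_u$ is the rate of the jump $u$, then $sL_\pm(v/s)$ is the minimum of
\[
\sum_u\Bigl(k_u\log\frac{k_u}{sq_u}-k_u+sq_u\Bigr)\quad\text{over }k_u\geq0\text{ with }\sum_uk_uu=v .
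\]
The minimizing $k_u$ are at most $Cr$. By Stirling's formula, with probability at least $r^{-C}e^{-sL_\pm(v/s)}$ the homogeneous walk makes exactly $\lfloor k_u\rfloor$ jumps of each type $u$ by time $s$. Its displacement is then $v+O(1)$.

Given this event, all orderings of the jumps are equally likely. Each ordering has a cyclic shift for which the partial sums of $\pm\ell$ stay above their linear interpolation. With conditional probability at least $c/r$, the walk therefore comes no closer to $V$ than the nearer of its endpoints. It remains to start it within bounded distance of $x$, far enough from $V$, and to use \eqref{metric}.
\end{proof}

Let $\xi=(0,x)\preceq\eta=(\tau,y)$ with $|\xi-\eta|\leq r$, and let $s\leq Cr$ be optimal. By \eqref{clock}, the trajectories with at most $C'r$ rings carry half of $p_s([x],[y])$, for a suitable constant $C'$. Given their number and the successive states, the ring times are the ordered values of independent uniform variables. Divide $[0,s]$ into $\lceil2(C'r)^2\rceil$ equal intervals, with endpoints $u_i$. The trajectories having at most one ring in each interval carry at least $p_s([x],[y])/4$, and we consider only these.

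Put $Y_i=(u_i\wedge\tau,X(u_i))$. We mark the first index, the last index, and all $i$ for which $Y_i$ is within distance $C_2+R$ of $W$. A {\it gap} is the part of the trajectory between two consecutive marks. A gap is either a single step or stays in one of the homogeneous regions.

Suppose that some rule selects at most $d$ gaps in each trajectory. The indices and positions of their endpoints take at most $r^C$ values, so one value has probability at least $r^{-C}p_s([x],[y])$. Fix a trajectory with this value. The Markov property and the inequality $F_\pm\geq N_\pm-C$ give
\begin{equation}\label{gaps}
\sum_{\text{selected gaps}}N_\pm(\zeta'-\zeta)+\sum_{\text{remaining stretches}}F(\zeta,\zeta')\leq F(\xi,\eta)+C\log r,
\end{equation}
where $\zeta,\zeta'$ are the endpoints of each piece.

First select the first and the last gap. The remaining stretch, if any, has its endpoints within bounded distance of $W$. By \eqref{gaps}, Lemma~\ref{half} and \eqref{onW}, $D(\xi,\eta)\leq F(\xi,\eta)+C\log r$.

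Next take $\xi=0$ and $\eta=2w$ with $w\in W^+$. Project the marked points on $W$ and join them by segments. The Hobby--Rice theorem \cite{HR} states that, for $d$ integrable functions on an interval, there is a function with values $\pm1$ and at most $d$ sign changes which is orthogonal to all of them. Apply it to the coordinates of the velocity of our polygon. The polygon is cut at no more than $d$ points into two families of arcs, each with total displacement $w+O(1)$.

Select the gaps containing the cuts. Each of them is divided into parallel segments, over which $N_\pm$ is additive and to which Lemma~\ref{half} applies. By \eqref{gaps} and the subadditivity of $G$,
\[
2G(w)\leq G(2w)+C\log(|w|+3).
\]
Iterating, we obtain $G(w)\leq N(w)+C\log(|w|+3)$.

Finally, cut a geodesic from $\xi$ to $\eta$ at its first and last points in $W$, if there are any. By Jensen's inequality, each outer piece has cost at least $N_\pm$ of its displacement. Lemma~\ref{half} and the bound on $G$ give $F(\xi,\eta)\leq D(\xi,\eta)+C\log r$. This proves Proposition~\ref{key} for $\nu=1$.

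\subsection{Blocks and spirals}
Let the rank be $\nu\geq2$, and assume Proposition~\ref{key} for smaller ranks. Write $\xi=\xi^\parallel+\xi^\perp$ with $\xi^\parallel\in W$ and $\xi^\perp$ orthogonal to $W$, and put $\rho(\xi)=|\xi^\perp|$. The piecewise linear function
\begin{equation}\label{leb}
x\mapsto\max_{z\in\cE\setminus V}\ \min_{j\notin J(z)}{\rm sgn}(\ell_j(z))\,\ell_j(x)
\end{equation}
is positive on $\cE\setminus V$ (take $z=x$). By homogeneity and compactness it is at least $c\,{\rm dist}(x,V)$. When $\rho(\xi)\geq C$, the process therefore coincides in $B(x,c\rho(\xi))$ with a local process of rank at most $\nu-1$. We apply Lemma~\ref{local} to a pair and to its dilations, and then the induction hypothesis. This gives a constant $c_0$ such that
\begin{equation}\label{IH}
\begin{gathered}
|F(\xi,\eta)-D(\xi,\eta)|\leq Ch\,\omega(h)^{2/\nu}\\
\text{if }\xi\preceq\eta,\quad|\xi-\eta|\leq h\quad\text{and}\quad3\leq h\leq c_0\rho(\xi).
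\end{gathered}
\end{equation}

Let $h(\xi)=\max(h_0,c_1\rho(\xi))$. A pair $\xi\preceq\eta$ is a {\it block} if $|\xi-\eta|\leq2\max(h(\xi),h(\eta))$. A block is {\it full} if $|\xi-\eta|\geq\min(h(\xi),h(\eta))$. The function $h$ is $c_1$-Lipschitz. We choose $c_1$ so small that $h$ varies by a factor at most $2$ along the geodesic of a block, and that the estimate \eqref{IH} holds for every block with $h=|\xi-\eta|+3$. For blocks of bounded length this estimate is trivial.

Fix $n\geq h_0$ and put
\[
k=\bigl\lceil\omega(n)^{-1/(\nu+1)}\bigr\rceil,\qquad\eps=\omega(n)^{2/(\nu+1)} .
\]
Then $k^{-2}\leq\eps$, $(k\omega(n))^{2/\nu}\leq C\eps$, $k\leq n$ and $\eps n\geq1$. If $m\leq Ck$ and $h_1,\dots,h_m\geq3$ have sum at most $l$, H\"older's inequality gives
\begin{equation}\label{holder}
\sum_i\log h_i\leq\sum_ih_i\,\omega(h_i)^{2/\nu}\leq(l+n)\bigl(m\,\omega(l+n)\bigr)^{2/\nu}\leq C\eps(l+n).
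\end{equation}

\begin{defi}
A pair $\xi\preceq\eta$ has {\em price} $S$ if $D(\xi,\eta)\leq S$ and
\[
F(\theta\xi,\theta\eta)\leq\theta S+C\eps n\quad\text{for all }0<\theta\leq1 .
\]
\end{defi}
Prices add under concatenation. We shall concatenate at most three pairs at a time, so the constant $C$ stays bounded.

\begin{lemma}\label{curve}
If a curve $\psi$ has length $l$ and $\int|\dot\psi|/h(\psi)\leq Ck$, then its endpoints have price $\cI(\psi)+C\eps l$.
\end{lemma}
\begin{proof}
Since $h(\theta\xi)\geq\theta h(\xi)$, the same integral for $\theta\psi$ is at most $Ck$. Cut $\theta\psi$ into at most $Ck$ arcs on which this integral is at most $1$. The endpoints of each arc form a block. By \eqref{IH} and \eqref{holder}, the sum of their $F$-costs is at most $\theta\cI(\psi)+C\eps(\theta l+n)$.
\end{proof}

In the next two lemmas, $\Phi$ is either $F$ or $D$.

\begin{lemma}\label{spiral}
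Let $\xi_0\preceq\dots\preceq\xi_m$ be a chain of $m\leq2k$ blocks. Put $l=\sum|\xi_i-\xi_{i-1}|$ and $S=\sum\Phi(\xi_{i-1},\xi_i)$.

1) The pair $(\xi_0,\xi_m)$ has price $S+C\eps(l+n)$.

2) If $m=k$ and all blocks are full, there is $w\in W$ such that $(\xi_0,w)$ and $(w,\xi_k)$ have prices with sum at most $S+C\eps(l+n)$.
\end{lemma}
\begin{proof}
Let $\phi:[0,m]\to\cS$ follow on $[i-1,i]$ a geodesic from $\xi_{i-1}$ to $\xi_i$ at constant speed. Its length is at most $Cl$, and $|\dot\phi|\leq Ch(\phi)$. By \eqref{IH} and \eqref{holder}, $\cI(\phi)\leq S+C\eps(l+n)$. The first assertion follows from Lemma~\ref{curve}.

When the blocks are full, we also have $\rho(\phi)\leq Ch(\phi)\leq C|\dot\phi|$. Put
\[
\chi(u)=\cos^2\Bigl(\frac\pi2\cdot\frac{u+1}{k+2}\Bigr),\qquad0\leq u\leq k.
\]
Then $\dot\chi^2=\pi^2(k+2)^{-2}\chi(1-\chi)$ and $|\dot\chi|\leq\pi\min(\chi,1-\chi)$. Let $w=\xi_0^\parallel+\int_0^k\chi\dot\phi^\parallel$, and define
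\begin{align*}
\psi_1(u)&=\xi_0^\parallel+\int_0^u\chi\dot\phi^\parallel+\chi(u)\phi^\perp(u),\\
\psi_2(u)&=w+\int_0^u(1-\chi)\dot\phi^\parallel+(1-\chi(u))\phi^\perp(u).
\end{align*}
Every form $\ell_j$ has the same sign at $\psi_1(u)$, $\psi_2(u)$ and $\phi(u)$. Hence $\psi_1$ and $\psi_2$ are curves in $\cS$, and $N_{\psi_i(u)}=N_{\phi(u)}$. Their velocities are
\[
\dot\psi_1=\chi\Bigl(\dot\phi+\frac{\dot\chi}\chi\phi^\perp\Bigr),\qquad
\dot\psi_2=(1-\chi)\Bigl(\dot\phi-\frac{\dot\chi}{1-\chi}\phi^\perp\Bigr).
\]
The vector $\phi^\perp$ belongs to $W_\phi$ and has zero time coordinate. We apply Lemma~\ref{smooth} at $\dot\phi$ to both velocities. The linear terms cancel, and we get
\[
N_\phi(\dot\psi_1)+N_\phi(\dot\psi_2)\leq N_\phi(\dot\phi)+C\frac{\dot\chi^2}{\chi(1-\chi)}\frac{\rho(\phi)^2}{|\dot\phi|}\leq N_\phi(\dot\phi)+C\eps|\dot\phi|.
\]
Thus $\cI(\psi_1)+\cI(\psi_2)\leq\cI(\phi)+C\eps l$.

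Moreover, $|\dot\psi_1|\leq C\chi|\dot\phi|\leq C\chi h(\phi)\leq Ch(\psi_1)$, and likewise for $\psi_2$. Both curves therefore have length at most $Cl$ and satisfy the hypothesis of Lemma~\ref{curve}. Finally, $1-\chi(0)=\chi(k)\leq C\eps$ and $\rho(\xi_0)+\rho(\xi_k)\leq Cl$. The endpoints of $\psi_1$ and $\psi_2$ thus differ from $(\xi_0,w)$ and $(w,\xi_k)$ by space vectors of norm at most $C\eps l$. By \eqref{metric}, this adds at most $C\eps l$ to the prices.
\end{proof}

\begin{lemma}\label{two}
Let $\xi\preceq\eta$ and $|\xi-\eta|\leq2n$. Either $(\xi,\eta)$ has price $\Phi(\xi,\eta)+C\eps n$, or there are $w\preceq w'$ in $W$ and prices $S$ of $(\xi,w)$ and $S'$ of $(w',\eta)$ such that
\[
S+\Phi(w,w')+S'\leq\Phi(\xi,\eta)+C\eps n .
\]
In the second case $|w-w'|\leq C_3n$, for a constant $C_3\geq1$.
\end{lemma}
\begin{proof}
Using Lemma~\ref{cut}, cut off $k$ full blocks at the beginning and then $k$ full blocks at the end. Stop earlier if the remaining pair is a block. The total length of the pieces is at most $Cn$, so by \eqref{holder} the total error of the cuts is at most $C\eps n$. If we stop earlier, the first part of Lemma~\ref{spiral} applies.

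Otherwise we have a chain from $\xi$ to some $\xi'$ and a chain from some $\eta'$ to $\eta$. The second part of Lemma~\ref{spiral} gives points $w$ and $w'$ for these two chains. We conclude by the inequality $\Phi(w,w')\leq\Phi(w,\xi')+\Phi(\xi',\eta')+\Phi(\eta',w')$, in which the outer terms exceed their prices by at most $C\eps n$. The last assertion holds because $\Phi(w,w')\leq Cn$.
\end{proof}

\subsection{End of the induction}
Lemma~\ref{two} with $\Phi=F$, together with \eqref{onW}, gives $D(\xi,\eta)\leq F(\xi,\eta)+C\eps n$. With $\Phi=D$ it gives
\[
F(\xi,\eta)\leq D(\xi,\eta)+C\eps n+\Delta(C_3n),\qquad\Delta(r)=\sup_{w\in W^+,\,|w|\leq r}\bigl(G(w)-N(w)\bigr).
\]
It remains to prove that $\Delta(r)\leq Cr\,\omega(r)^{2/(\nu+1)}$. Consider the sublinear function on $W^+$
\[
\Gamma(w)=\inf\Bigl\{\sum_i\theta_iG(w_i):\ w=\sum_i\theta_iw_i,\ \theta_i\geq0,\ w_i\in W^+,\ |w_i|\leq C_3n\Bigr\}.
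\]

\begin{lemma}\label{chap}
For all $w\in W^+$, $\Gamma(w)\leq N(w)+C\eps|w|$.
\end{lemma}
\begin{proof}
Suppose that two points $w'\preceq w''$ of $W$ have price $S$. Then $|w''-w'|\leq CS$. Taking $\theta=\min(1,n/|w''-w'|)$ in the definition of the price, we get
\begin{equation}\label{GS}
\Gamma(w''-w')\leq G(\theta(w''-w'))/\theta\leq S+C\eps(S+n).
\end{equation}

From the pair $(0,w)$ we cut off, by Lemma~\ref{cut}, alternately a chain of $k$ full blocks and a single pair of length between $n$ and $2n$. When the next cut is impossible, the remainder either ends a chain of at most $k$ blocks or is a pair of length at most $2n$. The total length is at most $C|w|$, so there are at most $C(|w|/n+1)$ chains and pairs. By \eqref{holder}, the errors of the cuts sum to at most $C\eps(|w|+n)$.

With $\Phi=F$, apply the second part of Lemma~\ref{spiral} to each chain of $k$ full blocks, its first part to a final chain of any other kind, and Lemma~\ref{two} to each single pair. This yields an increasing sequence of points of $W$ from $0$ to $w$, with two kinds of steps. A step of the first kind has length at most $C_3n$ and is charged its cost $F$. A step of the second kind is a concatenation of at most three priced pairs and is charged the sum of their prices.

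There are at most $C(|w|/n+1)$ steps, and the charges sum to at most $F(0,w)+C\eps(|w|+n)$. We use $\Gamma\leq G$ for the first kind and \eqref{GS} for the second, and obtain
\[
\Gamma(w)\leq F(0,w)+C\eps(|w|+n).
\]
Now replace $w$ by $aw$, divide by $a$ and let $a\to\infty$.
\end{proof}

Let $r$ be large, $n=r/(2dC_3)$ and $w\in W^+$ with $|w|\leq r$. The space $W\times\R$ has dimension at most $d$. By Lemma~\ref{chap} and Carath\'eodory's theorem for cones, we can write $w=\sum_{i=1}^d\theta_iw_i$ as in the definition of $\Gamma$, with $\sum\theta_iG(w_i)\leq N(w)+C\eps r$. The vector $w'=\sum(\theta_i-\lfloor\theta_i\rfloor)w_i$ has norm at most $r/2$. Since $G$ is subadditive, $N$ is sublinear and $N\leq G$,
\[
G(w)\leq\sum_i\lfloor\theta_i\rfloor G(w_i)+N(w')+\Delta(r/2)\leq\sum_i\theta_iG(w_i)+\Delta(r/2).
\]
Hence $\Delta(r)\leq\Delta(r/2)+Cr\,\omega(r)^{2/(\nu+1)}$. As $\nu\geq2$, iteration produces a convergent geometric series. Proposition~\ref{key} and Theorem~\ref{th1} are proved.

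\section{Proof of Theorem~\ref{th2}}\label{sec6}

Adding the coordinate forms, we assume that the rank is $d$, so that $\rho(t,x)=|x|$. A {\it loop} is a curve which avoids $W$, has equal initial and final space coordinates, and has positive duration $T$. Let $\gamma$ be the infimum of $\cI(\phi)/T$ over all loops; then $c\leq\gamma\leq C$. Since $\cE$ is a convex cone of dimension $d\geq2$, two of its points with norms $0<\rho\leq\rho'$ can be joined at constant time, within $\{\rho\leq|x|\leq\rho'\}$, at cost at most $C_4\rho'$.

Let $n$ be large. Put $\delta=\omega(n)^{2/d}\geq1/n$, and $h=cn$ with $c$ small. We write $p^B$ and $F^B$ for the process killed outside a set $B$. We shall prove that, for $B=\{x\in E:|x|\geq n\}$ and all $x,y\in B$,
\begin{equation}\label{ess}
\limsup_{t\to\infty}\frac1t\log p^B_t(x,y)\leq1-\gamma+C\delta,\qquad\lambda_n\geq1-\gamma-C\delta .
\end{equation}
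The first inequality bounds both $\lambda_n$ and $\log r^*_e$ from above. Every finite set $K$ is disjoint from $B_n$ for large $n$, and then $\log r^*_K\geq\lambda_n$. Thus \eqref{ess} gives $\log r^*_e=1-\gamma$ and Theorem~\ref{th2}.

\subsection{Upper bound}
The proof of Lemma~\ref{cut}, applied to the killed process, gives $\zeta\in\R\times B$ with $F(\xi,\zeta)+F^B(\zeta,\eta)\leq F^B(\xi,\eta)+C\log h$. We iterate this from $\xi=(0,x)$, with $\eta=(t,y)$. Each step but the last has length between $h$ and $2h$, and by \eqref{IH} it satisfies $F-C\log h\geq(1-C\delta)D$. The geodesics of the steps avoid $W$, and their union can be closed into a loop at a cost independent of $t$. Therefore
\[
t-\log p^B_t(x,y)\geq F^B(\xi,\eta)\geq(1-C\delta)\gamma t-O(1)\quad\text{as }t\to\infty.
\]

\subsection{Lower bound}
Take a loop with $\cI(\phi)\leq(\gamma+1/n)T$, repeat it periodically, and parametrize it so that $|\dot\phi|=\rho(\phi)$. Consider the arc $[u,u+n]$, with $u$ uniform over a period. The mean of $\rho$ at either end equals the mean length of the arc divided by $n$, and the mean length is at most $C$ times the mean duration. Hence some arc $\psi$, of duration $T'$ and with end radii $\rho,\rho'$, satisfies
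\[
\cI(\psi)+C_4(\rho+\rho')\leq(\gamma+C/n)T' .
\]
Dilate it so that $T'=cn^3$, with $c$ so small that it lies in $\{|x|\leq n^3/2\}$.

Now replace each space point $x$ by $x\max(1,2n/|x|)$. On the modified part the speed is at most $Cn$, so the cost increases by at most $Cn^2$. Closing the curve, we obtain a loop in $\{2n\leq|x|\leq n^3/2\}$ with duration $T'$ and cost at most $(\gamma+C/n)T'$.

Cut this loop into arcs of length between $h/2$ and $h$, and apply \eqref{IH} and Lemma~\ref{local} to each of them. We obtain $x\in B_n$ and $s\geq T'$ such that
\[
s-\log p^{B_n}_s(x,x)\leq(\gamma+C\delta)T'\leq(\gamma+C\delta)s .
\]
Since $p_s^{B_n}(x,x)\leq e^{\lambda_ns}$, this proves \eqref{ess}.

\subsection{Proof of the corollaries}
All the constants above are obtained by explicit operations from $d$, $R$, $M$ and finitely many geometric quantities. These are a bound for $|[x]-x|$, bases of the lattices $V_z\cap\Z^d$, and a lower bound for the piecewise linear functions \eqref{leb} at unit distance from $V$. They can be computed from the forms. The compactness argument in Proposition~\ref{limit} produces no constant.

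By Theorem~\ref{th1}, to find $I(t,x,y)$ within $\eps$ it suffices to know $p_{at}([ax],[ay])$ within a factor $2$, for $a$ of order $\eps^{-(d+1)}$. By \eqref{clock} and \eqref{comm}, this requires only the first $Ca$ terms of the expansion in the number of rings. These involve $(Ca)^d$ states. The same procedure gives $\log r^*=-I(1,0,0)$ and, applied to a local process, $L(z,v)$. By Theorem~\ref{th2}, $\log r^*_e$ is within $\eps$ of $\lambda_n$ for $n$ of order $\eps^{-d}$. This is an eigenvalue of a rational matrix of size at most $Cn^{3d}$, and can be approximated in polynomial time. Corollary~\ref{cor1} follows.

For Corollary~\ref{cor2}, let the constants depend on $C_0$ as well. By the hypothesis and \eqref{clock}, $\pi$ gives mass at least $1/2$ to a ball of radius $C$. Stationarity and \eqref{comm} then give $\pi(x)\geq e^{-C|x|}$ for $x\neq0$. Hence, for a computable constant $T\geq1$, the ratio $p_{T|x|}(0,x)/\pi(x)$ lies in $[1/2,2]$. Theorem~\ref{th1} yields the desired estimate with $I(T|x|,0,x)$ in place of the infimum. These two quantities are equal, as one sees by scaling the inequality $\pi(x)\geq\pi(0)p_t(0,x)$.

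\section{Examples: stretched exponentials and undecidability}\label{sec7}

Let $\|x\|=|x_1|+|x_2|$ and $Q_0=\{x_1>0,\,x_2\geq0\}$. Let $Q_1,Q_2,Q_3$ be the successive images of $Q_0$ under the rotation by $\pi/2$.

\subsection{A rotating walk in the plane}\label{rotor}
Let $b=2$ on the coordinate axes and $b=1$ elsewhere. From $x\in Q_0\cap\Z^2$, the process $X$ jumps
\begin{itemize}
\item[--] to the next lattice point of the square $\{y:\|y\|=\|x\|\}$, counterclockwise at rate $2$ and clockwise at rate $1$;
\item[--] to $x+(1,0)$ at rate $4b(x)$, and to $x-(1,0)$ at rate $b(x)$.
\end{itemize}
The rates on the other quadrants are obtained by rotation. From the origin, $X$ jumps to $(1,0)$ at rate $4$. Neighbouring lattice points are joined by a bounded number of jumps, so (A) holds.

Let $Y$ be the process started at $0$ in which both radial rates are replaced by $2b(x)$, and the rate at the origin by $2$. A closed path makes equally many outward and inward jumps, and the total jump rates of $X$ and $Y$ differ by $b$. Hence
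\[
p_t(0,0)=e^{-t}g_1(t),\qquad g_1(t)=\E\bigl(e^{-\Theta_t};\,Y(t)=0\bigr),
\]
where $\Theta_t$ is the time spent by $Y$ on the axes up to time $t$.

Let $\cA=Q_0\cup Q_2$, and let $\sigma_t$ be the number of passages of $Y$ between $\cA$ and its complement up to time $t$. Let $\Omega_h$ be the event that, in every interval $[6ih,6(i+1)h]\subset[0,t]$, the process $Y$ spends time at least $h$ in $\cA$ and at least $h$ outside $\cA$.

\begin{lemma}\label{lemY}
1) For $1\leq h\leq t$, $\P(\Omega_h^c)\leq Ce^{-ch^2/t}+Cte^{-ch}$.

2) For every $K>0$, $\E\bigl((1+K/11)^{\sigma_t/2}e^{-K\Theta_t}\bigr)\leq1$.

3) $\E(\Theta_t+\sigma_t+\|Y(t)\|)=o(t)$.
\end{lemma}
\begin{proof}
The norm $\|Y\|$ is a reflected simple random walk, run at a rate between $2$ and $8$. It exceeds $h$ before time $t$ with probability at most $Ce^{-ch^2/t}$. Let $\mathcal G$ be the generator of $Y$ and $\varphi(x)=|x_1|-|x_2|$. Then $\mathcal G\varphi\in[-6,-2]$ on $\cA$ and $\mathcal G\varphi\in[2,6]$ outside $\cA$.

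Over an interval of length $6h$, the martingale $\varphi(Y)-\int\mathcal G\varphi(Y)$ changes by more than $h$ with probability at most $2e^{-ch}$. If it does not, and if $\|Y\|\leq h$, then $|\int\mathcal G\varphi(Y)|\leq3h$ over this interval. Each of the two occupation times $a$ then satisfies $2(6h-a)-6a\leq3h$, so that $a\geq h$. This proves 1).

Let $n_t$ be the number of jumps made from the axes. Every passage is a jump from or to the axes, so $\sigma_t\leq2n_t$. The total jump rate is at most $11$, so $(1+K/11)^{n_t}e^{-K\Theta_t}$ is a supermartingale. This proves 2).

Let $f(x)=2^{-x_2}+x_2/\|x\|$ on $Q_0$, extended by rotation, with $f(0)=0$. This function is bounded, and $\mathcal Gf=-\1_{\rm axes}+O(1/(1+\|x\|))$. Hence
\[
\E\Theta_t\leq C+C\,\E\int_0^t\frac{du}{1+\|Y(u)\|}=o(t).
\]
Finally, $\E\sigma_t\leq22\,\E\Theta_t$ and $\E\|Y(t)\|\leq C\sqrt t$.
\end{proof}

On $\Omega_h$ we have $\sigma_t\geq\lfloor t/6h\rfloor$. By 1) and 2), with $h=t^{2/3}$,
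\[
g_1(t)\leq\P(\Omega_h^c)+Ce^{-ct/h}\leq Ce^{-ct^{1/3}}.
\]
By 3), with probability at least $1/2$ the quantities $\Theta_t$, $\sigma_t$ and $\|Y(t)\|$ are all $o(t)$. By \eqref{comm}, the process can then be brought back to $0$ in time $o(t)$ with probability $e^{-o(t)}$. As $g_1$ is supermultiplicative, $g_1(t)=e^{-o(t)}$. Thus $r^*=1/e$, and the first part of Theorem~\ref{th3} is proved.

The same behaviour occurs for three queues whose rates depend on comparisons of their lengths. The map $z\mapsto(z_1-z_3,z_2-z_3,\min_iz_i)$ identifies $\Z^3_+$ with $\Z^2\times\Z_+$, and it suffices to run $X$ together with an independent stable $M/M/1$ queue.

\subsection{Nested rotations}
We say that $\beta\in\,]0,1[$ is {\it realized} on $\Z^m$ if there are a process $Z$ satisfying (A) and a potential $v$, both depending only on the signs of the coordinates, such that
\[
g(t)=\E_0\Bigl(\exp\int_0^tv(Z(u))\,du;\ Z(t)=0\Bigr)
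\]
satisfies $e^{-o(t)}\leq g(t)\leq C'e^{-2c't^\beta}$ for some $c',C'>0$. We have just realized $1/3$ on $\Z^2$.

\begin{lemma}
If $\beta$ is realized on $\Z^m$, then $(1+\beta)/(3-\beta)$ is realized on $\Z^{m+2}$.
\end{lemma}
\begin{proof}
We use $Y$ as a clock which periodically pins $Z$ at the origin. Define $\kappa$ by $\kappa\int_0^\infty e^{-t}g(t)\,dt=1$. Take $Z$ and $Y$ independent, with the potential
\[
v(z)+\1_\cA(y)\bigl(\kappa\1_{\{z=0\}}-1\bigr)-K\1_{\rm axes}(y),
\]
where $K$ will be chosen large. Let $\mathsf A=\{u\leq t:Y(u)\in\cA\}$. Expanding in powers of $\kappa$, we write the new function as $\hat g(t)=\E(e^{-K\Theta_t}\,\Xi;\,Y(t)=0)$, where
\[
\Xi=\sum_{n\geq0}\kappa^n\int_{\substack{t_1<\dots<t_n\\ t_i\in\mathsf A}}\ \prod_{i=0}^ng(|J_i|)\,e^{-|J_i\cap\mathsf A|}\,dt_1\cdots dt_n .
\]
Here $J_i=[t_i,t_{i+1}]$, with $t_0=0$ and $t_{n+1}=t$.

Let $\tilde g(t)$ be the value of this sum for $\mathsf A=[0,t]$. It is supermultiplicative, being the function associated with the potential $v+\kappa\1_{\{0\}}-1$. By the choice of $\kappa$, its Laplace transform is finite at positive arguments and infinite at $0$. Hence $e^{-o(t)}\leq\tilde g(t)\leq1$. Requiring $Z=0$ at each passage of $Y$, we get $\Xi\geq c_\eps^{\sigma_t+1}e^{-\eps t}$ for every $\eps>0$. As in Section~\ref{rotor}, this gives $\hat g(t)\geq e^{-o(t)}$.

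Call $J_i$ {\it crossing} if $|J_i\setminus\mathsf A|>0$. Let $\Xi'\geq\Xi$ be the sum in which the factor of each crossing interval is replaced by $C'e^{-c'|J_i|^\beta}$. We claim that $\Xi'\leq C_5^{\sigma_t+1}$, with $C_5\geq1$ independent of $K$.

Indeed, the first crossing interval $[u,u']$ contains the first component of $[0,t]\setminus\mathsf A$. Summing over what precedes it gives $u$ the measure $\delta_0+\kappa\tilde g(u)\,du\leq\delta_0+\kappa\,du$, while $u'$ has at most the measure $\delta_t+\kappa\,du'$. The integral of $C'e^{-c'(u'-u)^\beta}$ against these measures, over the intervals containing a given point, is bounded. What follows $u'$ is a sum of the same type with fewer components, and a sum with no component is at most $1$. The claim follows by induction.

Each term of $\Xi$ is at most the corresponding term of $\Xi'$ multiplied by
\[
\exp\Bigl(-\sum_{J_i\text{ crossing}}\bigl(c'|J_i|^\beta+|J_i\cap\mathsf A|\bigr)\Bigr).
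\]
On $\Omega_h$, group the intervals of length $6h$ into consecutive disjoint triples. If the first or the third interval of a triple contains no point $t_i$, it lies in a crossing interval and contributes at least $h$ to $\sum|J_i\cap\mathsf A|$. Otherwise, the crossing intervals inside the triple cover the part of the middle interval outside $\mathsf A$, and they contribute at least $h^\beta$ to $\sum|J_i|^\beta$. Thus $\Xi\leq C\,C_5^{\sigma_t}e^{-cth^{\beta-1}}$ on $\Omega_h$.

Choose $K$ with $1+K/11\geq C_5^4$. Lemma~\ref{lemY} and the Cauchy--Schwarz inequality give
\[
\hat g(t)\leq Ce^{-cth^{\beta-1}}+C\,\P(\Omega_h^c)^{1/2}.
\]
It remains to take $h=t^{2/(3-\beta)}$.
\end{proof}

By induction, $j/(j+2)$ is realized on $\Z^{2j}$. To remove the potential, choose a constant $v_0\geq\max v+1$. Add a coordinate in $\Z$ which jumps by $+1$ at rate $4(v_0-v(z))$ and by $-1$ at rate $v_0-v(z)$. This does not change the rank. A walk with rates $4$ and $1$ is at its starting point at time $s$ with probability of order $e^{-s}(1+s)^{-1/2}$. For the enlarged process, $p_t(0,0)$ is therefore of order $e^{-v_0t}(1+t)^{-1/2}g(t)$. Hence $r^*=e^{-v_0}$, and Theorem~\ref{th3} is proved.

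\subsection{Proof of Theorem~\ref{th4}}
Hooper \cite{Hooper} proved that it is undecidable whether a Turing machine is {\it immortal}, that is, runs forever from some state and some infinite tape. We use the encoding of machines by piecewise affine maps from \cite{Moore,BBKT}.

For the alphabet $\{0,\dots,m-1\}$, encode a half-tape $(a_i)_{i\geq1}$ by $\sum_i(2a_i+1)(2m+1)^{-i}$. Encode a configuration with state $e\in\{0,\dots,n-1\}$ and half-tapes $s,s'$ by $((e+s)/n,s')\in[0,1]^2$. Fixing the state and the first digit of each half-tape defines disjoint closed rectangles. Let $K$ be the union of those on which the machine does not halt. One step of the machine extends to a map $f:K\to[0,1]^2$, affine with rational coefficients on each rectangle.

If the machine is immortal, some orbit of $f$ stays in the interior of $K$. Conversely, along an orbit which stays in $K$ every digit read is odd. Filling the unread cells arbitrarily gives a configuration from which the machine never halts. We extend $f$ affinely to slightly larger disjoint rational rectangles, and by $0$ elsewhere, so that $|f_i|\leq2$.

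Write $z=(x,u,v)\in(\R^2)^3$ and $\rho=\|x\|$. Define a vector field $b(z)$ by the following rules.
\begin{itemize}
\item[--] The velocity of $x$ is $(-1,1)$, $(-1,-1)$, $(1,-1)$, $(1,1)$ on $Q_0,\dots,Q_3$ respectively, and $0$ at the origin. On $Q_2$ it is replaced by $(2,-1)$ when $u\notin\rho K$.
\item[--] A coordinate of $u$ or $v$ of modulus greater than $3\rho$ moves towards $0$ at speed $10$.
\item[--] Among the other coordinates, $v_i$ moves towards $\rho f_i(u/\rho)$ when $x\in Q_0$, and $u_i$ moves towards $v_i$ when $x\in Q_1$, at speed $10$. In all remaining cases they are at rest.
\end{itemize}
This field depends only on the signs of finitely many integer forms. Let the $i$-th coordinate of $X$ jump by $\pm1$ at rate $1+\max(\pm b_i(z),0)$. Then (A) holds and $X$ has drift $b$. We show that $r^*_e=1$ exactly when the machine is immortal.

A {\it fluid path} is a Lipschitz path whose velocity lies almost everywhere in the convex hull of the values taken by $b$ arbitrarily near its position. By the closure theorem for differential inclusions \cite{Fil}, locally uniform limits of fluid paths are fluid paths. So are the limits of rescaled trajectories of $X$ whose martingale parts tend to $0$.

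Along a fluid path, $x$ crosses the axes transversally as long as $x\neq0$. Hence $-1\leq\dot\rho\leq0$, and eventually $|u_i|,|v_i|\leq3\rho$. Suppose that these inequalities hold and that $x$ enters $Q_0$ with $\rho=1$ and $u\in K$. Then $v$ becomes $f(u)$ during the passage through $Q_0$, and $u$ takes this value during the passage through $Q_1$.

Assume that the machine is immortal. The fluid path started from $x=(1,0)$, $v=0$ and the code $u$ of an immortal configuration is unique and bounded, and has $\rho\equiv1$. Fix $T$ and a finite set $K'$. Start $X$ near $a$ times the initial point of this path. For large $a$, it follows the rescaled path up to time $aT$ with probability at least $1/2$. It can then return to its starting point in time $a$, avoiding $K'$, with probability at least $e^{-Ca}$. By supermultiplicativity, $\log r^*_{K'}\geq-C/T$. Hence $r^*_e=1$.

Assume now that the machine is not immortal. Suppose that $\rho$ has a positive limit along some fluid path. A limit of its time shifts, after scaling, is a fluid path with $\rho\equiv1$. On this path $u\in K$ at every passage through $Q_2$, which gives an orbit of $f$ staying in $K$. This is impossible, so every fluid path tends to $0$. By compactness there is $T$ such that every fluid path with $|z(0)|=1$ enters $\{|z|<1/4\}$ before time $T$.

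We finish by a fluid limit argument in the spirit of \cite{Dai}. For $X(0)=z$, let $\tau$ be the minimum of $T|z|$ and the first time at which $|X|\leq|z|/2$. By compactness again, there is $\delta>0$ such that, for large $|z|$, we have $|X(\tau)|\leq|z|/2$ unless the martingale part of $X$ exceeds $\delta|z|$ before time $T|z|$. The latter event has probability at most $e^{-c|z|}$. For small $\theta>0$ and large $|z|$, the Cauchy--Schwarz inequality gives
\[
\E_z\exp\Bigl(\theta|X(\tau)|+\frac{\theta\tau}{4T}\Bigr)\leq e^{3\theta|z|/4}+e^{C\theta|z|-c|z|/2}\leq e^{\theta|z|}.
\]
Iterating this inequality until $X$ enters a large ball $K'$, we obtain $\E_ze^{\theta\tau(K')/4T}\leq e^{\theta|z|}$. Thus $r^*_e\leq e^{-\theta/4T}<1$, and Theorem~\ref{th4} is proved.

\end{document}
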